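\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EEx}{\hfill $\Diamond$}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CMS}{C_{\mathrm{MS}}}
\newcommand{\Cup}{\cup}
\newcommand{\Cu}{\overline{C}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks
\begin{document}
\title{The Min-Sum Capacity of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest rate that polar codes achieve when the successive
cancellation decoder uses the {\em min-sum} rule. We prove that upper and
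lower bounds, evaluated branch by branch, converge to the same number. This
number is strictly below capacity unless the channel is an erasure channel.
For decoders with saturating arithmetic we obtain the corresponding formula,
together with a blocklength that is polynomial in the inverse gap.
\end{abstract}

\section{History and Motivation}
Polar codes achieve the capacity of every binary-input memoryless
output-symmetric (BMS) channel under successive cancellation (SC) decoding
\cite{Ari09}. The decoder in this theorem combines two log-likelihood ratios
$x,y$ at a check node into $2\tanh^{-1}(\tanh\frac x2\tanh\frac y2)$.
Implementations usually replace this expression by
\begin{equation}\label{equ:ms}
x\boxminus y=\sgn(x)\sgn(y)\min\{|x|,|y|\},
\end{equation}
see \cite{LTVG11}, and store messages as saturating integers. The resulting
{\em min-sum} decoder needs only additions and comparisons. Its messages are
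no longer likelihood ratios, and the usual proof of polarization does not
apply. Which rates does it achieve?

The strongest result known to us is due to Chisnevski, Tal and Shamai
\cite{CTS25}. They construct thresholds $0<R_L\le R_U\le I(W)$. Below $R_L$
the error probability can be made to vanish, and above $R_U$ it tends to one.
They also observe that $R_U<I(W)$ often holds. This leaves open what happens
between the two thresholds. Conceivably, a positive fraction of the
sub-channels stays forever in a state where the message determines the bit
but the decoder cannot make reliable use of it.

We show that this does not occur. Our results are the following.
\begin{enumerate}
\item The upper and lower bounds meet in the limit. This gives a formula for
the min-sum capacity, with a strong converse
(Theorem~\ref{the:main}).
\item The min-sum capacity is strictly smaller than $I(W)$ for {\em every}
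channel that is not an erasure channel, however the channel outputs are
converted into messages (Theorem~\ref{the:loss}).
\item With saturation at any level $M$ the same formula holds, and the limit
is approached with polynomial blocklength. The loss due to saturation
vanishes as $M\to\infty$ (Theorem~\ref{the:sat}).
\end{enumerate}

The method comes from the work of Hassani, Korada and Urbanke on compound
channels \cite{HKU09}. They take two crude bounds, one based on capacity and
one on the Bhattacharyya parameter, and apply them to each branch of the
computation tree. Polarization then forces the bounds to meet. In
\cite{HKU09} the decoder knows the channel and computes exactly. Branchwise
bounds were later used for a decoder with three messages in \cite{HU12}, and
for min-sum in \cite{CTS25}. The finite-depth bounds below are those of
\cite{CTS25}, up to the choice of an auxiliary function. What is new is the
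proof that they meet. For min-sum, high mutual information does not imply a
small Chernoff parameter, so this step needs a different argument from the one
in \cite{HKU09}.

\section{Basic Min-Sum Constructions}
Let $W$ be a BMS channel with output symmetry $y\mapsto\bar y$. The decoder
maps each output to a real {\em label} $\lambda(y)$, where
$\lambda(\bar y)=-\lambda(y)$. The label may be the log-likelihood ratio, a
quantized version of it, or a mismatched one. Let $L=\lambda(Y)$ with
$Y\sim W(\cdot|0)$.

We call $L$ {\em admissible} if it takes finitely many values, or if it has a
bounded density and $\Ex\,e^{s|L|}<\infty$ for some $s>0$. This covers every
labeling of a channel with finite output alphabet, every finite quantizer, and
the unquantized Gaussian channel.

\begin{definition}[Min-Sum Trees]
For a real random variable $X$ with independent copies $X_1,X_2$, let
\[
X^0=X_1\boxminus X_2,\qquad X^1=X_1+X_2 .
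\]
For $\sigma\in\{0,1\}^n$ let
$X^\sigma=(\cdots(X^{\sigma_1})^{\sigma_2}\cdots)^{\sigma_n}$. This is the
root value of a binary tree whose $2^n$ leaves are independent copies of $X$.
Level $j$ consists of check nodes if $\sigma_j=0$ and of variable nodes if
$\sigma_j=1$.
\end{definition}

Both node operations are odd and $1$-Lipschitz in each argument, and
$x\boxminus y\ge\min\{x,y\}$. Consider a polar code of length $N=2^n$ and the
bit $u_i$ whose index has binary expansion $\sigma$. If the earlier bits are
supplied correctly, then by oddness the decoder's message for $u_i$ is
distributed as $(-1)^{u_i}L^\sigma$. The decoder decides by its sign. The block
error probability is therefore at most the sum of $\Pr(L^\sigma\le0)$ over the
information set.

The {\em min-sum capacity} $\CMS(L)$ is the supremum of the rates at which
polar codes of growing length, with any choice of information set, have
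vanishing block error probability under this decoder.

Let $Q_X$ be the BMS channel that maps $u$ to $(-1)^uX$, and let $I(X)$ be its
capacity. Let $D\in[0,1]$ be the absolute difference of the two posterior
probabilities at the output of $Q_X$. Define
\[
\chi(X)=\Ex D^2,\qquad Z(X)=\inf_{s\ge0}\Ex\,e^{-sX}.
\]

\begin{lemma}[One Step]\label{lem:step}
For every $X$ we have $\Pr(X\le0)\le Z(X)$ and
\begin{gather*}
1-Z(X)\le I(X)\le\chi(X),\\
I(X^0)+I(X^1)\le2I(X),\\
\chi(X^0)\le\chi(X)^2,\qquad \chi(X^1)\le2\chi(X),\\
Z(X^0)\le2Z(X),\qquad Z(X^1)=Z(X)^2 .
\end{gather*}
\end{lemma}
\begin{IEEEproof}
The first claim is Markov's inequality. The Bhattacharyya parameter of $Q_X$ is
at least $1-I(X)$, and by the inequality of arithmetic and geometric means it
is at most $\Ex\,e^{-sX}$. With $\iota(d)=1-h_2(\frac{1-d}2)\le d^2$ we have
$I(X)=\Ex\,\iota(D)\le\chi(X)$.

The channels $Q_{X^0}$ and $Q_{X^1}$ are degraded with respect to the two exact
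polar transforms of $Q_X$. Degradation reduces both capacity and $\Ex D^2$. The
capacities of the exact transforms sum to $2I(X)$. Their values of $\Ex D^2$
are $\chi(X)^2$ and
\[
1-\Ex\frac{(1-D_1^2)(1-D_2^2)}{1-D_1^2D_2^2}\le1-(1-\chi(X))^2 .
\]
The last line of the lemma, which appears in \cite{CTS25}, follows from
$e^{-s(x\boxminus y)}\le e^{-sx}+e^{-sy}$ and from independence.
\end{IEEEproof}

We will often draw the branch $\sigma_1,\sigma_2,\dots$ uniformly at random. We
write $\PP,\EE$ for this randomness and keep $\Pr,\Ex$ for the leaves. Put
\[
X_{[n]}=X^{\sigma_1\dots\sigma_n},\qquad w_n=\sigma_1+\dots+\sigma_n ,
\]
and let $\psi(z)=\min\{1,2\sqrt z\}$.

\begin{lemma}[Absorption]\label{lem:psi}
Let $z_n$ be either $Z(X_{[n]})$ or $\chi(X_{[n]})$. Then $\psi(z_n)$ is a
supermartingale. Whenever it is below $1$, it contracts in conditional mean by
the factor $0.96$. Moreover $\PP(z_n\to0)\ge1-\psi(z_0)$.
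\end{lemma}
\begin{IEEEproof}
For $z<\frac14$ we have
\[
\tfrac12\psi(z^2)+\tfrac12\psi(2z)\le\tfrac12(\sqrt z+\sqrt2)\psi(z)\le0.96\,\psi(z).
\]
This gives the first two claims. It also shows that the sum of those
$\psi(z_n)$ that are below $1$ has finite mean. Hence the limit of $\psi(z_n)$
is $0$ or $1$, and its mean is at most $\psi(z_0)$.
\end{IEEEproof}

We use two published results. The first is the strong converse \cite{Wol57}: on
a BMS channel, codes of growing length and of rate at least a fixed amount
above capacity have average error probability tending to one. The second is due
to Ar\i kan and Telatar \cite{AT09}. Let a process $z_n\in[0,1]$ be squared
when $\sigma_n=1$ and at most doubled when $\sigma_n=0$, and suppose that it
converges almost surely to $z_\infty\in\{0,1\}$. Then
\begin{equation}\label{equ:AT}
\PP\bigl(z_n\le2^{-2^{\beta n}}\bigr)\to\PP(z_\infty=0)
\quad\text{for all }0<\beta<\tfrac12 .
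\end{equation}

\section{Main Results}
The decoder sees the channel only through its labels, so $\CMS(L)\le I(L)$.
Lemma~\ref{lem:psi} suggests the lower bound $1-\psi(Z(L))$. These two bounds
can be as far apart as possible.

\begin{example}[Informative but Misleading Labels]\label{ex:mislead}
Let $0<\epsilon<1$. Let $X=1$ with probability $1-\epsilon$, and
$X=-1/\epsilon$ otherwise. The magnitude of $X$ reveals its sign, so $I(X)=1$.
A decision by sign errs with probability only $\epsilon$. But $\Ex X<0$, so
$Z(X)=1$.
\EEx
\end{example}

Following \cite{HKU09}, we apply both bounds to every branch. Define
\begin{align*}
\Cu_n&=\frac1{2^n}\sum_{\sigma\in\{0,1\}^n}I(L^\sigma),\\
\Cl_n&=1-\frac1{2^n}\sum_{\sigma\in\{0,1\}^n}\psi(Z(L^\sigma)).
\end{align*}
To close the gap we must show that behavior as in Example~\ref{ex:mislead} does
not persist along a typical branch. For the process started from $X$, define
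the events
\begin{align*}
\cG_a&=\{\Pr(X_{[n]}<a2^{w_n})\to0\},\qquad \cG=\textstyle\bigcup_{a>0}\cG_a,\\
\cB&=\{\chi(X_{[n]})\to0\}.
\end{align*}

\begin{proposition}[Min-Sum Polarization]\label{pro:pol}
Start the process from an admissible $L$. Then $\PP(\cG\cup\cB)=1$, and
$Z(L_{[n]})\to0$ almost surely on $\cG$.
\end{proposition}

The proof is given in Section~\ref{sec:pol}.

\begin{theorem}[Min-Sum Capacity]\label{the:main}
Let $L$ be admissible. The sequence $\Cu_n$ is non-increasing, the sequence
$\Cl_n$ is non-decreasing, and
\[
\CMS(L)=\lim_{n\to\infty}\Cu_n=\lim_{n\to\infty}\Cl_n=\PP(\cG).
\]
For $R<\CMS(L)$ and $\beta<\frac12$ there are polar codes of rate at least $R$
with block error probability at most $2^{-N^\beta}$, for all large $N=2^n$. For
$R>\CMS(L)$ the block error probability of polar codes of rate at least $R$
tends to one, whatever the information set.
\end{theorem}
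\begin{IEEEproof}
Monotonicity follows from Lemmas~\ref{lem:step} and~\ref{lem:psi}. By
Proposition~\ref{pro:pol} and Lemma~\ref{lem:step}, the pair
$(I(L_{[n]}),Z(L_{[n]}))$ tends to $(1,0)$ on $\cG$ and to $(0,1)$ on $\cB$.
Hence both sequences converge to $\PP(\cG)$.

For achievability, pick $\beta'\in(\max\{\beta,0\},\frac12)$ and send
information on the branches with $Z(L^\sigma)\le2^{-N^{\beta'}}$. By
\eqref{equ:AT} their fraction tends to $\PP(\cG)$. The block error probability
is at most $N2^{-N^{\beta'}}$.

For the converse, let $R>\PP(\cG)$. Fix $n$ and $\delta>0$ with
$R\ge\Cu_n+\delta$. Split the indices of a code of length $2^{n+m}$ into $2^n$
groups according to their first $n$ bits $\sigma$. In some group the fraction
of information bits is at least $I(L^\sigma)+\delta$. Give the decoder the
correct values of all earlier groups. Its decisions in this group then depend
only on $2^m$ messages. These are the outputs of independent uses of
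$Q_{L^\sigma}$, with the polar encoding of the group as input. By the strong
converse, the group is decoded correctly with probability tending to zero as
$m\to\infty$. This event is necessary for the SC decoder to succeed.
\end{IEEEproof}

Remark: The theorem gives a procedure with a stopping rule. To find $\CMS(L)$
to a prescribed accuracy, increase $n$ until $\Cu_n-\Cl_n$ is small enough.

For an erasure channel with labels in $\{0,\pm1\}$ the min-sum decoder makes
the same decisions as the exact one. No other channel escapes a loss.

\begin{theorem}[Strict Loss]\label{the:loss}
Suppose that $W$ is not equivalent to an erasure channel. Then $\Cu_3<I(W)$ for
every labeling. In particular, $\CMS(L)<I(W)$ for every admissible $L$.
\end{theorem}
\begin{IEEEproof}
Let $W^\sigma$ be the exact synthetic channels. The channel $Q_{L^\sigma}$ is
degraded with respect to $W^\sigma$, and at each depth the $I(W^\sigma)$
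average to $I(W)$. Suppose that $\Cu_3=I(W)$, and put $X=L^{11}$. Then
$I(X)=I(W^{11})$ and $I(X^0)=I(W^{110})$. Since $\iota$ is strictly convex, the
first equality implies that $D$ has the same law for $Q_X$ as for $W^{11}$.

Let $m_i=|X_i|$ and $d(m)=\Ex[\sgn X\mid|X|=m]$, so that $D=|d(|X|)|$. The
second equality now reads
\[
\Ex\,\iota\bigl(\Ex[d(m_1)d(m_2)\mid\min\{m_1,m_2\}]\bigr)
=\Ex\,\iota\bigl(d(m_1)d(m_2)\bigr).
\]
By strict convexity, $d(m_1)d(m_2)$ is almost surely a function of
$\min\{m_1,m_2\}$. So for almost every $m$ with $d(m)\ne0$, the function $d$ is
almost surely constant on $[m,\infty)$. Letting $m$ decrease to the essential
infimum of $\{d\neq0\}$, or taking it equal to this infimum if that is an atom
of the set, we see that $D$ takes at most one nonzero value.

On the other hand, $W$ is not an erasure channel. The support of its
log-likelihood ratio therefore contains $\pm\ell$ for some $0<\ell<\infty$. For
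$W^{11}$, which adds four such ratios, the support contains both $2\ell$ and
$4\ell$. This is a contradiction.
\end{IEEEproof}

\begin{example}[BSC]
For the BSC with $L=\pm1$, all trees of height at most three are exact except
for $\sigma=110$. In that tree the check node receives magnitudes in
$\{0,2,4\}$, and it cannot distinguish the pair $(2,2)$ from the pair $(2,4)$.
For crossover probability $0.11$ this gives
$I(W)-\Cu_3\approx7.3\cdot10^{-5}$.
\EEx
\end{example}

\section{Every Branch Polarizes}\label{sec:pol}
Let $\pi(X)$ be the probability of $\cG\cup\cB$ for the process started from
$X$. A {\em window} of $X$ of mass $\delta$ and width $\Lambda$ is an interval
$[a,b]$ with $0<a\le b\le2^\Lambda a$ and $\Pr(a\le X\le b)\ge\delta$.

The plan is as follows. A label that is often wrong has a fair chance of
becoming useless. A label that is concentrated in a narrow window has a fair
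chance of becoming good. A label that is rarely wrong but widely spread behaves
like an erasure channel on the logarithmic scale, and this allows us to narrow
its window.

\begin{lemma}[Frequent Errors]\label{lem:noisy}
Let $0<\epsilon\le\frac12$. If $\Pr(X\le0)\ge\epsilon$ and
$\Pr(X<0)\le\frac12$, then $\chi(X^0)\le1-\epsilon^2/2$. Moreover, $\pi(X)$ is
at least a positive constant that depends only on $\epsilon$.
\end{lemma}
\begin{IEEEproof}
Let $\eta=\epsilon/2$, and choose $t\ge0$ with
$\Pr(|X|<t)\le\eta\le\Pr(|X|\le t)$. If $t=0$, then $\Pr(X^0=0)\ge\eta$ and the
first claim follows.

If $t>0$, then $\Pr(X\le-t)\ge\eta$ and $\Pr(X\ge t)\ge\frac12-\eta\ge\eta$.
When $|X_1|\le t\le|X_2|$ we have $X^0=X_1\sgn X_2$. Thus the law of $X^0$
dominates a symmetric measure of mass $2\eta^2$. It follows that $Q_{X^0}$ is
degraded with respect to the BEC$(2\eta^2)$, which proves the first claim.

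Choose $j$ with $(1-\epsilon^2/2)^{2^j}\le\frac1{16}$. After $j+1$ zeros we
have $\chi\le\frac1{16}$. By Lemma~\ref{lem:psi}, $\pi(X)\ge2^{-j-2}$.
\end{IEEEproof}

\begin{lemma}[Concentrated Labels]\label{lem:trap}
Let $\ell_0\ge40$ be an integer. If $X$ has a window of mass $1-2^{-5\ell_0}$
and width $\ell_0/4-5$, then $\PP(\cG)\ge\frac12$.
\end{lemma}
\begin{IEEEproof}
Let the window be $[a,b]$. Cut the branch into consecutive blocks of lengths
$\ell=\ell_0,\ell_0+1,\dots$. Call a block {\em balanced} if it contains at
least $\ell/4$ ones and at least one zero. By Hoeffding's inequality, some
block is unbalanced with probability at most
$\sum_{\ell\ge40}(e^{-\ell/8}+2^{-\ell})<\frac12$. Assume that all blocks are
balanced.

Put $a_{\ell_0}=a$ and $a_{\ell+1}=a_\ell-2^{1-\ell/4}b$. The total decrease is
less than $13\cdot2^{-\ell_0/4}b\le a/2$, so $a_\ell\ge a/2$ for all $\ell$.
Let $x=X_{[n]}/2^{w_n}$, where $n$ is the time at which the block of length
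$\ell$ starts. We claim that
\begin{equation}\label{equ:ind}
\Pr(x<a_\ell)\le2^{-3\ell},\qquad\Pr(|x|>b)\le2^{-5\ell}.
\end{equation}
This holds for $\ell=\ell_0$. For the induction step, view the block as a tree
with $2^\ell$ leaves distributed as $x$. Let $w$ be its number of ones, and let
$x'$ be its root value divided by $2^w$.

Suppose that at most one leaf exceeds $b$ in magnitude. Then, after dividing by
$2$ at each variable level, at most one node per level does so, and none does
from the first check level onwards. Hence
\[
\Pr(|x'|>b)\le(2^\ell2^{-5\ell})^2\le2^{-5(\ell+1)} .
\]

Suppose next that no leaf exceeds $b$ in magnitude and at most one leaf is
below $a_\ell$. Raising that leaf to $a_\ell$ makes the root at least
$2^wa_\ell$. By the Lipschitz property, this changes the root by at most $2b$.
So $x'\ge a_\ell-2^{1-w}b\ge a_{\ell+1}$, and
\[
\Pr(x'<a_{\ell+1})\le2^\ell2^{-5\ell}+\tfrac12(2^\ell2^{-3\ell})^2
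\le2^{-3(\ell+1)} .
\]
This proves \eqref{equ:ind}. At times inside the block, the normalized label is
below $a_\ell$ only if one of at most $2^\ell$ leaves is. This has probability
at most $2^{-2\ell}$. Thus $\cG_{a/2}$ occurs.
\end{IEEEproof}

Let $T_0(z)=2z-z^2$, $T_1(z)=z^2$ and
$T_\sigma=T_{\sigma_k}\circ\dots\circ T_{\sigma_1}$. These are the polarization
maps of the BEC.

\begin{lemma}[Comparison with the BEC]\label{lem:bec}
Let $0<a\le b$. Suppose that $\Pr(X<a)\le z\le z'\le\Pr(X\le b)$. For every
$\sigma\in\{0,1\}^k$,
\begin{align}
&\Pr(a\le X^\sigma\le2^kb)\nonumber\\
&\qquad\ge T_\sigma(z')-T_\sigma(z)-2^k\Pr(X\le0).\label{equ:cmp}
\end{align}
Further, for any $0\le z\le z'\le1$ and uniformly random $\sigma\in\{0,1\}^k$,
\begin{equation}\label{equ:split}
\PP\bigl(T_\sigma(z)\le\tfrac18,\ T_\sigma(z')\ge\tfrac78\bigr)
\ge z'-z-4\rho^k,
\end{equation}
where $\rho=\sqrt3/2$.
\end{lemma}
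\begin{IEEEproof}
Let $Y$ be the root value obtained from the same leaves when check nodes take
the minimum and variable nodes take the maximum. Then
$\Pr(Y<a)\le T_\sigma(z)$ and $\Pr(Y\le b)\ge T_\sigma(z')$. If all leaves are
positive, then $Y\le X^\sigma\le2^kY$. This gives \eqref{equ:cmp}.

Put $A=T_\sigma(z)$ and $B=T_\sigma(z')$, so that $A\le B$ and
$\EE[B-A]=z'-z$. Outside the event in \eqref{equ:split} we have
$B-A\le8A(1-A)+8B(1-B)$. As in \cite{AT09}, the inequality
$\sqrt{u(1+u)}+\sqrt{(1-u)(2-u)}\le\sqrt3$ shows that each step contracts
$\sqrt{u(1-u)}$ in mean by the factor $\rho$. Hence $\EE[A(1-A)]$ and
$\EE[B(1-B)]$ are at most $\rho^k/4$, and \eqref{equ:split} follows.
\end{IEEEproof}

\begin{lemma}[Narrowing a Window]\label{lem:zoom}
Let $0<\delta\le\frac12$ and $m=\lceil4/\delta^2\rceil$. There are an integer
$k\ge1$ and numbers $\epsilon\in(0,\frac12]$ and $c>0$, depending only on
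$\delta$, with the following property. Suppose that $\Pr(X\le0)<\epsilon$ and
that $X$ has a window of mass $\delta$ and width $\Lambda$.
\begin{enumerate}
\item[(i)] For at least a fraction $\delta/2$ of all $\sigma\in\{0,1\}^k$, the
label $X^\sigma$ has a window of mass $\frac12$ and width $\Lambda/m+k$.
\item[(ii)] If $\Lambda\le2k+1$, then $\pi(X)\ge c$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose $k$ with $4m\rho^k\le\delta/2$. Choose $j\ge1$ so large that
$\ell_0=4(3k+2j+6)$ satisfies $2^j\ge5\ell_0$. Set
$\epsilon=2^{-k-2j-5\ell_0-1}$. Let the window be $[a,b]$.

(i) Put $a_i=a(b/a)^{i/m}$ for $0\le i\le m$. Let $z_0=\Pr(X<a)$, and let
$z_i=\Pr(X\le a_i)$ for $i\ge1$. The $m$ events
\[
\{T_\sigma(z_{i-1})\le\tfrac18,\ T_\sigma(z_i)\ge\tfrac78\},\qquad1\le i\le m,
\]
are disjoint because $T_\sigma$ is increasing. By \eqref{equ:split}, their
total probability is at least $\delta-4m\rho^k\ge\delta/2$. On the $i$-th
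event, \eqref{equ:cmp} shows that $[a_{i-1},2^ka_i]$ has mass at least
$\frac34-2^k\epsilon\ge\frac12$ under $X^\sigma$.

(ii) Let $z=\Pr(X<a)$ and $z'=\Pr(X\le b)$. By \eqref{equ:split} there is a
word $\tau$ of length $k$ with $T_\tau(z)\le\frac18$ and
$T_\tau(z')\ge\frac78$. Let $\sigma$ be $\tau$ followed by $j$ copies of $01$.
Since $T_{01}(u)\le4u^2$ and $1-T_{01}(1-u)\le4u^2$, both $T_\sigma(z)$ and
$1-T_\sigma(z')$ are at most $\frac14 2^{-2^j}$. By \eqref{equ:cmp},
\[
\Pr(X^\sigma\notin[a,2^{k+2j}b])\le2^{-2^j-1}+2^{k+2j}\epsilon\le2^{-5\ell_0}.
\]
The width of this interval is at most $3k+2j+1=\ell_0/4-5$.
Lemma~\ref{lem:trap} applies to $X^\sigma$, so we can take $c=2^{-k-2j-1}$.
\end{IEEEproof}

Cancellations at variable nodes can spread a label over many scales.
Admissibility limits how far this can go.

\begin{lemma}[Initial Window]\label{lem:init}
For admissible $L$ there are $\delta\in(0,\frac12]$ and $K\ge1$ with the
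following property. For all $n\ge1$ and $\sigma\in\{0,1\}^n$, if
$\Pr(L^\sigma>0)\ge\frac12$, then $L^\sigma$ has a window of mass $\delta$ and
width $Kn$.
\end{lemma}
\begin{IEEEproof}
Suppose that $L$ takes $d$ values. Every value of $L^\sigma$ is an integer
combination of them, with a coefficient vector of $\ell_1$-norm at most $2^n$.
Let $v_0>\dots>v_d$ be positive values of $L^\sigma$. Their $d+1$ coefficient
vectors are linearly dependent. By Cramer's rule and Hadamard's inequality,
they satisfy a nontrivial integer relation with coefficients of magnitude at
most $2^{nd}$. If $i$ is the first index with a nonzero coefficient, then $i<d$
and $v_i\le d2^{nd}v_{i+1}$.

Now cover the positive values greedily from the top by intervals of the form
$[v/(d2^{nd}),v]$. By the above, at most $d$ intervals are needed. One of them
has mass at least $1/(2d)$.

Suppose instead that $L$ has a density bounded by $B$. A variable node does not
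increase this bound. A check node increases it at most fourfold, since
$x\boxminus y\in\{\pm x,\pm y\}$. Hence $\Pr(|L^\sigma|<a)\le2a4^nB$. Also,
$\Pr(|L^\sigma|>b)\le2^n\Ex|L|/b$. Choosing $a$ and $b$ so that both bounds
equal $\frac18$ gives a window of mass $\frac14$ and width $3n+O(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pro:pol}]
Take $\delta,K$ from Lemma~\ref{lem:init} and $m,k,\epsilon,c$ from
Lemma~\ref{lem:zoom}. Decrease $c$ so that it also serves as the constant in
Lemma~\ref{lem:noisy}. Call $X$ {\em promising} if $\pi(X)\ge c$.

Fix the branch up to time $n$. With probability $\frac12$ the next bit is a
zero. In that case $\Pr(L_{[n+1]}<0)\le\frac12$, because a negative value
requires inputs of opposite signs. If $\Pr(L_{[n+1]}\le0)\ge\epsilon$, then
$L_{[n+1]}$ is promising by Lemma~\ref{lem:noisy}. Otherwise it has a window of
mass $\delta$ and width $\Lambda=K(n+1)$.

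Now apply Lemma~\ref{lem:zoom}(i) up to $J=\lceil\log_m\Lambda\rceil$ times.
Each application succeeds with probability at least $\delta/2\ge m^{-1/2}$.
After a success the label is positive with probability at least $\frac12$. So
either it is promising by Lemma~\ref{lem:noisy} and we stop, or the hypotheses
of Lemma~\ref{lem:zoom} hold again. After $J$ successes the width is at most
$\Lambda/m^J+2k\le2k+1$. The label is then promising by Lemma~\ref{lem:noisy}
or by Lemma~\ref{lem:zoom}(ii).

Thus, whatever the past, a promising label is reached within $1+kJ=O(\log n)$
steps with probability at least
\[
\tfrac12m^{-J/2}\ge\tfrac12\bigl(mK(n+1)\bigr)^{-1/2}.
\]
Make such an attempt at each time $n_i=\lceil i^{3/2}\rceil$. For large $i$ the
attempts use disjoint parts of the branch, and $\sum_in_i^{-1/2}=\infty$. By
the conditional Borel--Cantelli lemma, $\pi(L_{[n]})\ge c$ infinitely often,
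almost surely.

On the other hand, $\pi(L_{[n]})$ is the conditional probability of
$\cG\cup\cB$ given $\sigma_1,\dots,\sigma_n$. By L\'evy's zero--one law it
converges to the indicator of this event. Hence $\PP(\cG\cup\cB)=1$.

It remains to show that $Z(L_{[n]})\to0$ on $\cG_a$. Fix $s>0$ with
$\Ex\,e^{-sL}<\infty$. The quantity $2^{-w_n}\log_2\Ex\,e^{-sL_{[n]}}$ is
unchanged by a variable level. At a check level it grows by at most $2^{-w_n}$.
Since $\sum_n2^{-w_n}<\infty$ almost surely, there is a finite $A$, depending
on the branch, such that $\Ex\,e^{-sL_{[n]}}\le A^{2^{w_n}}$ for all $n$.

Put $x_n=L_{[n]}/2^{w_n}$ and fix $t>0$. Once $2t\le s2^{w_n}$, Jensen's
inequality gives $\Ex\,e^{-2tx_n}\le A^{2t/s}$. By the Cauchy--Schwarz
inequality,
\[
Z(L_{[n]})\le\Ex\,e^{-tx_n}\le e^{-ta}+A^{t/s}\sqrt{\Pr(x_n<a)} .
\]
Let $n\to\infty$ and then $t\to\infty$.
\end{IEEEproof}

\section{Saturating Arithmetic}
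Let $L$ be integer-valued with $|L|\le L_{\max}$, where $L_{\max}\ge1$, and let
$M\ge L_{\max}$ be an integer. We now let variable nodes output
\[
\max\{-M,\min\{M,x+y\}\}.
\]
The case $M=1$ is the three-message decoder of \cite{HU12}. In this section
superscripts refer to the saturated trees. Let $C_M$ be the capacity of this
decoder, and let $\Cu_{M,n}=2^{-n}\sum_\sigma I(L^\sigma)$.

Saturation is an odd map and a further degradation. The statements about $I$
and $\chi$ in Lemmas~\ref{lem:step} and~\ref{lem:psi} therefore remain valid.
So do the bound on $\chi$ in Lemma~\ref{lem:noisy} and the proofs of the
converse and of Theorem~\ref{the:loss}.

\begin{theorem}[Saturated Min-Sum]\label{the:sat}
The following statements hold.
\begin{enumerate}
\item[(i)] $C_M=\lim_{n\to\infty}\Cu_{M,n}$.
\item[(ii)] There are $\kappa,\mu<\infty$, depending only on $M$, such that for
every $\delta\in(0,1)$ some polar code of length at most $\kappa\delta^{-\mu}$
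has rate at least $C_M-\delta$ and block error probability at most $\delta$.
\item[(iii)] $C_M\to\CMS(L)$ as $M\to\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For $X$ with values in $\{-M,\dots,M\}$, let $F(X)=\Pr(X<M)$. If all leaves of
a tree equal $M$, so does the root. A single deviating leaf is non-negative
after one variable level and equals $M$ after two. Hence, for $\sigma$ of
length $\ell$,
\begin{equation}\label{equ:F}
F(X^\sigma)\le
\begin{cases}
2^\ell F(X)&\text{always},\\
4^\ell F(X)^2&\text{if $\sigma$ has at least two ones}.
\end{cases}
\end{equation}
Let $\Psi(X)=\min\{1,2^{12}\sqrt{F(X)}\}$. Only $9$ words of length $8$ have
fewer than two ones. If $\Psi(X)<1$, then \eqref{equ:F} gives, for uniform
$\sigma\in\{0,1\}^8$,
\[
\EE\sqrt{F(X^\sigma)}\le\tfrac9{16}\sqrt{F(X)}+256F(X)\le\tfrac58\sqrt{F(X)}.
\]
Thus $\Psi$ and $\Gamma(X)=\min\{\Psi(X),\psi(\chi(X))\}$ are supermartingales
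along multiples of $8$. When $\Gamma<1$, it contracts in mean by the factor
$0.96$.

Now suppose that $\Gamma(X)=1$. Choose $r\ge\log_2M$ with $r+1$ divisible by
$8$, and put $\epsilon=2^{-26-r}$. Choose a multiple $k\ge r+1$ of $8$ with
$(1-\epsilon^2/2)^{2^{k-2}}\le\frac1{16}$. If $\Pr(X^0\le0)<\epsilon$, then the
word $01^r$ gives $F\le2^{-26}$, since $r$ variable levels turn positive leaves
into $M$. Otherwise Lemma~\ref{lem:noisy} applies to $X^0$, and the word $0^k$
gives $\chi\le\frac1{16}$. In both cases we reach $\Gamma\le\frac12$. Hence,
for every $X$ and uniform $\sigma\in\{0,1\}^k$,
\[
\EE\,\Gamma(X^\sigma)\le\max\{0.96,\,1-2^{-k-1}\}\,\Gamma(X).
\]
So there is $\gamma>0$, depending only on $M$, such that
$\EE\,\Gamma(L_{[n]})\le2^{-2\gamma n}$ for all multiples $n$ of $k$.

Put $\theta=2^{-\gamma n}$. By Markov's inequality,
$\PP(\Gamma(L_{[n]})>\theta)\le\theta$. If $\Gamma\le\theta<\Psi$, then
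$I\le\psi(\chi)\le\theta$. Therefore
\[
\PP\bigl(F(L_{[n]})\le\theta^2\bigr)\ge\PP\bigl(\Psi(L_{[n]})\le\theta\bigr)
\ge\Cu_{M,n}-2\theta .
\]

We finish with a second stage, in the manner of \cite{GX15}. Append $t$ blocks
of length $\ell=\lfloor\gamma n/2\rfloor$, where $t$ is a constant with
$\gamma(3/2)^t\ge1+t\gamma/2$. By \eqref{equ:F}, a block with at least two ones
turns a bound $F\le\phi\le\theta^2$ into $F\le\phi^{3/2}$. At length
$N=2^{n+t\ell}$, a fraction at least
\[
\Cu_{M,n}-2\theta-t(\ell+1)2^{-\ell}
\]
of the branches thus has $F\le N^{-2}$. Using them as the information set gives
block error probability at most $1/N$. The two correction terms are
exponentially small in $n$, while $n\le\log_2N\le(1+t\gamma/2)n$. Together with
the converse, this proves (i) and (ii).

For (iii), note that $C_M\le\Cu_{M,n}=\Cu_n$ once $M\ge2^nL_{\max}$. Hence
$\limsup_MC_M\le\CMS(L)$.

For the other direction, let $c_M(X)=\lim_n2^{-n}\sum_\sigma I(X^\sigma)$. This
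is a bounded martingale along the branch, and $c_M(L)=C_M$. The Bhattacharyya
parameter of $Q_X$ is at most $2\sqrt{F(X)}$, so $1-I\le\Psi$. Since $\Psi$ is
a supermartingale, it follows that $c_M\ge1-\Psi$.

Fix $a>0$ and an integer $r\ge0$ with $2^ra\ge2L_{\max}$. Put
$v=\lfloor\log_2(M/L_{\max})\rfloor$. Let $\tau$ and $\tau'$ be the first times
at which $w_n$ equals $v$ and $v+r$, respectively. No saturation occurs up to
time $\tau$. The levels between $\tau$ and $\tau'$ turn leaves that are all at
least $a2^v$ into $M$. Therefore
\[
F(L_{[\tau']})\le2^{\tau'-\tau}\Pr(L_{[\tau]}<a2^v).
\]
The law of $\tau'-\tau$ does not depend on $M$. On the event $\cG_a$ of the
unsaturated process, the last factor tends to zero as $M\to\infty$. By optional
stopping, $C_M\ge\EE[1-\Psi(L_{[\tau']})]$, and so
$\liminf_MC_M\ge\PP(\cG_a)$. Letting $a\to0$ and using Theorem~\ref{the:main}
completes the proof.
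\end{IEEEproof}

\section{Conclusion and Open Problems}
Polarization survives the min-sum approximation. Almost every branch becomes
either useless or reliably decodable, and the achievable rate is exactly the
mutual information that remains in the messages. Only erasure channels retain
all of it.

Without saturation our argument does not give a polynomial gap. Is the scaling
exponent finite in this case as well? We also do not know whether
admissibility can be weakened to the existence of an exponential moment.

Two related decoders are not covered. One is min-sum list decoding, for which
it would be interesting to know whether a bounded list can exceed $\CMS$. The
other is the exact rule applied to mismatched labels, for which branchwise
lower bounds were given in \cite{AlT14}. There small messages are multiplied at
check nodes, and the comparison in Lemma~\ref{lem:bec} is no longer available.

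\end{document}
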